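# Cramér's theorem for geodesic random walks by averaging adjacent steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Cramér's theorem for geodesic random walks on a complete Riemannian manifold. It reduces the theorem to the Euclidean one by Gronwall's inequality, one Taylor expansion, and a minimisation argument that averages adjacent steps of a broken geodesic. The increments need not be centred. The same lemmas also give the theorem when the increments have only one finite exponential moment.

## 1. Introduction

### The theorem

Let $M$ be a complete Riemannian manifold with distance $\rho$, and fix $x_0\in M$. We may assume that $M$ is connected. Write $V=T_{x_0}M$ and $\operatorname{Exp}=\operatorname{Exp}_{x_0}$.

For each $x\in M$ let $\mu_x$ be a probability measure on $T_xM$. Assume that parallel transport along every smooth curve from $x$ to $y$ carries $\mu_x$ to $\mu_y$. The same then holds for piecewise smooth curves. The rescaled geodesic random walk is
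$$
S^n_0=x_0,\qquad S^n_i=\operatorname{Exp}_{S^n_{i-1}}(X^n_i/n),
$$
where, given the earlier increments, $X_i^n$ has law $\mu_{S^n_{i-1}}$. Put $Z_n=S_n^n$ and $\mu=\mu_{x_0}$, and define
$$
\Lambda(\lambda)=\log\int e^{\langle\lambda,y\rangle}\mu(dy),\qquad
L(v)=\sup_{\lambda\in V}\{\langle\lambda,v\rangle-\Lambda(\lambda)\},
$$
$$
I(x)=\inf\{L(v):\operatorname{Exp}v=x\}.
$$

**Theorem 1.** *If $\mu$ has bounded support, then $(Z_n)$ satisfies the large deviation principle (LDP) with good rate function $I$. That is, $I$ has compact sublevel sets, and for closed $F$ and open $G$,*
$$
\limsup_{n\to\infty}\tfrac1n\log\mathbb P(Z_n\in F)\le-\inf_F I,\qquad
\liminf_{n\to\infty}\tfrac1n\log\mathbb P(Z_n\in G)\ge-\inf_G I .
$$

This is the main theorem of Versendaal [V1, Theorem 4.1], without its hypothesis that $\mu$ has mean zero.

### Previous proofs

I know of two proofs.

Kraaij, Redig and Versendaal [KRV] gave the first, in a framework where $\Lambda$ is finite everywhere. They prove a path-space LDP by the Feng–Kurtz method, which rests on viscosity solutions of Hamilton–Jacobi equations. They then contract to the endpoint.

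Versendaal [V1] gave a direct proof for bounded centred increments. It expands the inverse exponential map, compares its differential with parallel transport, and bounds the spreading of geodesics using Jacobi fields. The upper and lower bounds use different constructions. To identify the rate, it regularises $L$ and invokes [KRV, Proposition 8.3], which says that minimisers of the regularised action are geodesics. The recent paper [V3] on weighted walks follows the same method.

### What is new

The main new ingredient is an elementary proof of a Jensen inequality for broken geodesics (Lemma 3). It uses only that $L$ is convex, lower semicontinuous and invariant under holonomy. In particular, $L$ is never regularised or differentiated.

Given this inequality, one application of the contraction principle yields both bounds. The proof uses no Jacobi fields, curvature tensor, injectivity radius, inverse exponential map, Euler–Lagrange equation or path-space LDP. It uses no result of [KRV] or [V1].

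Sections 2–4 contain the whole proof of Theorem 1. Section 5 deduces the following extension from the same lemmas. To my knowledge it is new when $\Lambda$ is not finite everywhere.

**Theorem 2.** *The conclusion of Theorem 1 holds whenever $\int e^{\theta|y|}\mu(dy)<\infty$ for some $\theta>0$.*

### Ideas taken from elsewhere

Transporting the increments back to $V$, cutting the walk into blocks, and the map $\Psi$ below all appear in [V1]. Rolling with frames is Cartan's development. It is applied to geodesic random walks in [JRV], and to large deviations of Brownian motion, with an embedded frame bundle, in [V2].

Lemma 1 is a standard estimate for differential equations driven by paths of bounded variation. Lemma 2 is a weak form of Gavrilov's double exponential expansion (see [P, Theorem 2]). Both are proved below.

The averaging move in Lemma 3 is modelled on Birkhoff's curve shortening. The principle that geodesics minimise parallel convex Lagrangians is also familiar from Berwald geometry and from [L].

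### Results used

Besides basic Riemannian geometry and calculus, we use two textbook facts.

* **Cramér's theorem** [DZ, Theorem 2.2.30 and Corollary 6.1.6]. Consider i.i.d. vectors in a finite-dimensional space whose log moment generating function is finite near $0$. Their empirical means satisfy the LDP, and the rate function is the Legendre transform of that function. It is convex and good.
* **The contraction principle** [DZ, Theorem 4.2.1]. If $(\xi_n)$ satisfies the LDP with good rate $J$ and $f$ is continuous, then $(f(\xi_n))$ satisfies the LDP with good rate $y\mapsto\inf\{J(z):f(z)=y\}$.

In particular, $L$ and $I$ are good rate functions. Write $F^\varepsilon$ for the closed $\varepsilon$-neighbourhood of a closed set $F\subset M$. Compactness of the sublevel sets gives
$$
\inf_{F^\varepsilon}I\ \longrightarrow\ \inf_F I\qquad(\varepsilon\downarrow0).\tag{1}
$$

## 2. Rolling

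A *frame* at $x$ is a linear isometry $u:V\to T_xM$, and we write $\pi u=x$. The frames form a manifold $O(M)$. Let $u_0$ be the identity of $V$.

For $a\in V$, let $u\cdot a$ be the frame obtained by parallel transport of $u$ along the geodesic $\operatorname{Exp}_{\pi u}(t\,ua)$, $0\le t\le1$. Products $u\cdot a\cdot b\cdots$ are read from left to right. The map $(u,a)\mapsto u\cdot a$ is smooth. For real $s,t$ and an orthogonal map $g$ of $V$, the definition gives
$$
u\cdot sa\cdot ta=u\cdot(s+t)a,\qquad (ug)\cdot a=(u\cdot ga)\,g.\tag{2}
$$
By the equation of parallel transport, the flow $u\mapsto u\cdot ta$ is generated by a smooth vector field $H(u)a$ that is linear in $a$.

A *polygon* is a continuous piecewise affine path $\alpha:[0,1]\to V$ with $\alpha(0)=0$. If its successive edge vectors are $a_1,\dots,a_m$, put $u\cdot\alpha=u\cdot a_1\cdots a_m$. Equivalently, $u\cdot\alpha=U(1)$, where
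$$
\dot U=H(U)\dot\alpha,\qquad U(0)=u.\tag{3}
$$
The curve $\pi U$ is a broken geodesic of the same length as $\alpha$.

For $\mathbf v=(v_1,\dots,v_m)\in V^m$, let $\alpha_{\mathbf v}$ be the polygon with velocity $v_j$ on $(\frac{j-1}m,\frac jm)$. Define its *endpoint* and *action* by
$$
\Psi(\mathbf v)=\pi(u_0\cdot\alpha_{\mathbf v}),\qquad \mathcal A(\mathbf v)=\frac1m\sum_{j=1}^mL(v_j).
$$
Then $\Psi$ is continuous on $V^m$, and $\Psi(v,\dots,v)=\operatorname{Exp}v$.

Fix smooth embeddings of $M$ and $O(M)$ in Euclidean spaces. On compact sets, smooth maps are Lipschitz for the Euclidean distances, and $\rho$ is comparable to the Euclidean distance. By completeness, the set $K_R=\{u:\rho(x_0,\pi u)\le R\}$ is compact. Constants $C$ may change from line to line.

**Lemma 1 (stability).** *For each $R$ there is $C$ such that, for $u,u'\in K_R$ and polygons $\alpha,\beta$ of length at most $R$,*
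$$
|u\cdot\alpha-u'\cdot\beta|\le C\big(|u-u'|+\|\alpha-\beta\|_\infty\big).
$$
*The same bound holds for $\rho\big(\pi(u\cdot\alpha),\pi(u'\cdot\beta)\big)$.*

*Proof.* The corresponding solutions $U,U'$ of (3) stay in $K_{2R}$. There $H$ is bounded by some $N$ and is $N$-Lipschitz. We have
$$
U(t)-U'(t)=u-u'+\int_0^tH(U)(\dot\alpha-\dot\beta)\,ds+\int_0^t\big(H(U)-H(U')\big)\dot\beta\,ds .
$$
The total variation of $H(U)$ is at most $N^2R$. Integration by parts therefore bounds the first integral by $(N+N^2R)\|\alpha-\beta\|_\infty$. The second is at most $N\int_0^t|U-U'|\,|\dot\beta|\,ds$. Since $\int_0^1|\dot\beta|\le R$, Gronwall's inequality gives the first claim. The second follows because $\pi$ is Lipschitz on $K_{2R}$. ∎

**Lemma 2 (merging two steps).** *For each $R$ there is $C$ such that, for $u\in K_R$ and $|a|,|b|\le h\le R$,*
$$
\rho\big(\pi(u\cdot a\cdot b),\ \pi(u\cdot(a+b))\big)\le Ch^2|a-b|.
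$$

*Proof.* Let $f$ be a coordinate function of the embedding of $M$, and let $\phi=f\circ\pi$. It suffices to bound
$$
D(a,b)=\phi(u\cdot a\cdot b)-\phi(u\cdot(a+b)).
$$
This vanishes when $a=0$ or $b=0$. So its second-order Taylor polynomial at the origin is the bilinear form $T(a,b)=\partial_s\partial_tD(sa,tb)|_{s=t=0}$. By (2), $D(a,a)=0$ for all $a$, and hence $T(a,a)=0$.

The form $T$ is also symmetric. Indeed, the vector field $s\mapsto(u\cdot sa)b$ is parallel, so the first term of $D$ contributes
$$
\partial_s\big|_{s=0}\,df\big((u\cdot sa)b\big)=\nabla df(ua,ub).
$$
This is symmetric because the Levi-Civita connection is torsion-free. The second term contributes the ordinary Hessian at $0$ of $c\mapsto-\phi(u\cdot c)$, which is symmetric too. Thus $T=0$.

Taylor's theorem now gives $|\partial_bD|\le Ch^2$ on $\{|a|,|b|\le h\}$, uniformly in $u\in K_R$. Therefore $|D(a,b)|=|D(a,b)-D(a,a)|\le Ch^2|a-b|$. ∎

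## 3. Jensen's inequality for broken geodesics

**Lemma 3.** *For every $m$ and every $\mathbf v\in V^m$, we have $I(\Psi(\mathbf v))\le\mathcal A(\mathbf v)$.*

In Euclidean space this is Jensen's inequality for $L$. The idea on $M$ is that averaging two adjacent velocities lowers their sum of squares, does not raise the action, and barely moves the endpoint.

*Proof.* Put $x=\Psi(\mathbf v)$, $c=\mathcal A(\mathbf v)$ and $r=\max_j|v_j|$. We may assume $c<\infty$. Repeating each entry of $\mathbf v$ the same number of times changes none of $x,c,r$, so we may take $m$ arbitrarily large. The constants below do not depend on $m$.

The set
$$
\mathcal K=\{\mathbf w\in V^m:\ \max_j|w_j|\le r,\ \ \mathcal A(\mathbf w)\le c\}
$$
contains $\mathbf v$, and it is compact because $L$ is lower semicontinuous. Choose $\mathbf w\in\mathcal K$ minimising
$$
E(\mathbf w)=\rho(\Psi(\mathbf w),x)+m^{-3/2}\sum_{j=1}^m|w_j|^2 .
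$$
From $E(\mathbf w)\le E(\mathbf v)$ we get
$$
\rho(\Psi(\mathbf w),x)\le r^2m^{-1/2}.\tag{4}
$$

We show that $\mathbf w$ is nearly constant. Fix $j<m$, and put $\Delta=|w_j-w_{j+1}|$ and
$$
u=u_0\cdot\frac{w_1}m\cdots\frac{w_{j-1}}m,\qquad
p=u\cdot\frac{w_j}m\cdot\frac{w_{j+1}}m,\qquad
q=u\cdot\frac{w_j+w_{j+1}}m .
$$
By Lemma 2, $\rho(\pi p,\pi q)\le Cm^{-3}\Delta$. Transport $p$ along a shortest geodesic to obtain a frame $p'$ at $\pi q$. Then $p'=p\cdot z$ with $|z|=\rho(\pi p,\pi q)$, so Lemma 1 gives
$$
|p'-p|\le Cm^{-3}\Delta.\tag{5}
$$

Both $p'$ and $q$ are parallel transports from $x_0$ to $\pi q$ along broken geodesics, so both carry $\mu$ to $\mu_{\pi q}$. The orthogonal map $g=q^{-1}p'$ therefore preserves $\mu$, and hence $L\circ g=L$. By this and convexity,
$$
\mathbf w'=\Big(w_1,\dots,w_{j-1},\ \frac{w_j+w_{j+1}}2,\ \frac{w_j+w_{j+1}}2,\ gw_{j+2},\dots,gw_m\Big)
$$
belongs to $\mathcal K$. By (2) and $qg=p'$,
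$$
\Psi(\mathbf w')=\pi\Big(p'\cdot\frac{w_{j+2}}m\cdots\frac{w_m}m\Big),\qquad
\Psi(\mathbf w)=\pi\Big(p\cdot\frac{w_{j+2}}m\cdots\frac{w_m}m\Big).
$$
By (5) and Lemma 1, these two points are within $Cm^{-3}\Delta$ of each other. By the parallelogram law, $\sum|w_i'|^2=\sum|w_i|^2-\Delta^2/2$. Minimality of $\mathbf w$ now gives
$$
0\le E(\mathbf w')-E(\mathbf w)\le Cm^{-3}\Delta-\tfrac12m^{-3/2}\Delta^2,
$$
so $\Delta\le 2Cm^{-3/2}$.

This holds for every $j$, so each $w_j$ is within $Cm^{-1/2}$ of the mean $\bar w=\frac1m\sum_j w_j$. Hence $\sup_t|\alpha_{\mathbf w}(t)-t\bar w|\le Cm^{-1/2}$. Lemma 1 and (4) give
$$
\rho(\operatorname{Exp}\bar w,x)\le Cm^{-1/2}.
$$
By convexity, $I(\operatorname{Exp}\bar w)\le L(\bar w)\le c$. Since $m$ is arbitrarily large and $\{I\le c\}$ is closed, $I(x)\le c$. ∎

## 4. Proof of Theorem 1

**Step 1: unroll the walk.** Fix $n$. Starting from $u_0$, define
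$$
Y_i=u_{i-1}^{-1}X_i^n,\qquad u_i=u_{i-1}\cdot(Y_i/n).
$$
By induction, $u_i$ is parallel transport along the walk from $x_0$ to $S_i^n$. So $u_{i-1}$ is determined by the first $i-1$ increments and carries $\mu$ to $\mu_{S^n_{i-1}}$. Given those increments, $Y_i$ therefore has law $\mu$. Thus
$$
Z_n=\Psi(\mathbf Y),\qquad\text{where }\mathbf Y=(Y_1,\dots,Y_n)\text{ is i.i.d. with law }\mu.\tag{6}
$$
This step does not use boundedness.

**Step 2: pass to block means.** Suppose $|Y_i|\le r$ almost surely. Fix $m$, let $n\ge m^2$, and put $k=\lfloor n/m\rfloor$. Define $\bar{\mathbf Y}\in V^m$ by
$$
\bar Y_j=\frac1k\sum_{i=(j-1)k+1}^{jk}Y_i .
$$
Let $\sigma=mk/n$, which lies in $[1-\frac1m,1]$. At each time $t=j/m$ we have $\alpha_{\mathbf Y}(\sigma t)=\sigma\,\alpha_{\bar{\mathbf Y}}(t)$. Both polygons are $r$-Lipschitz and start at $0$. So they differ by at most $2r/m$ at these times, and by at most $3r/m$ everywhere. By Lemma 1,
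$$
\rho\big(Z_n,\Psi(\bar{\mathbf Y})\big)\le C/m,\tag{7}
$$
where $C$ does not depend on $m$ or $n$.

**Step 3: contract.** The vector $\bar{\mathbf Y}$ is the mean of $k$ independent vectors with law $\mu^{\otimes m}$, and $k/n\to1/m$. By Cramér's theorem in $V^m$, it satisfies the LDP at speed $n$ with good rate $\mathcal A$. So $\Psi(\bar{\mathbf Y})$ satisfies the LDP with rate
$$
\inf\{\mathcal A(\mathbf v):\mathbf v\in V^m,\ \Psi(\mathbf v)=x\}=I(x).
$$
Here "$\ge$" is Lemma 3, and "$\le$" follows by taking $\mathbf v=(v,\dots,v)$. In particular, the rate does not depend on $m$.

**Step 4: let $m\to\infty$.** For closed $F$, Step 3 and (7) give
$$
\limsup_n\tfrac1n\log\mathbb P(Z_n\in F)\le-\inf_{F^{C/m}}I,
$$
and (1) yields the upper bound.

For open $G$ and $x\in G$, choose $m$ so that $B(x,2C/m)\subset G$. Then
$$
\liminf_n\tfrac1n\log\mathbb P(Z_n\in G)\ge\liminf_n\tfrac1n\log\mathbb P\big(\Psi(\bar{\mathbf Y})\in B(x,C/m)\big)\ge-I(x).
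$$
This is the lower bound, and Theorem 1 is proved. ∎

## 5. Unbounded increments: proof of Theorem 2

The three lemmas and (6) still apply. The new difficulty is that a single macroscopic step may have only finite exponential cost. In the upper bound we therefore give such steps blocks of their own.

Let $\kappa=\log\int e^{\theta|y|}\mu(dy)$. For i.i.d. $Y_i$ with law $\mu$, every $k\ge1$, every $R>0$ and every closed ball $Q\subset V$,
$$
\mathbb P\Big(\frac1k\sum_{i\le k}|Y_i|>R\Big)\le e^{-k(\theta R-\kappa)},\qquad
\mathbb P\Big(\frac1k\sum_{i\le k}Y_i\in Q\Big)\le e^{-k\min_QL}.\tag{8}
$$
The first bound is Markov's inequality. For the second, convexity of $Q$ shows that the $N$-th power of the probability is at most the same probability with $kN$ in place of $k$. Now let $N\to\infty$ and use Cramér's upper bound.

**Lower bound.** Let $G$ be open, and take $v$ with $\operatorname{Exp}v\in G$ and $L(v)<\infty$. Choose $R\ge|v|$ with $\theta R-\kappa>L(v)$. For $n\ge m$, split $\{1,\dots,n\}$ into $m$ intervals of size $\lfloor n/m\rfloor$ or $\lceil n/m\rceil$.

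Consider the event that, on every interval, the mean of the $Y_i$ is within $1/m$ of $v$ and the mean of the $|Y_i|$ is at most $R$. For fixed $m$, its probability is at least $e^{-nL(v)-o(n)}$. This follows from Cramér's lower bound, the first bound in (8), and independence.

On this event $\alpha_{\mathbf Y}$ has length at most $R$, and $\sup_t|\alpha_{\mathbf Y}(t)-tv|\le(1+4R)/m$. For $m$ large enough, Lemma 1 then forces $Z_n\in G$. Optimising over $v$ gives the lower bound.

**Upper bound.** Fix $R>0$ and $m$. Cover $\{y\in V:|y|\le R\}$ by finitely many closed balls of diameter $m^{-2}$. A *pattern* is a partition of $\{1,\dots,n\}$ into at most $2m+1$ intervals $J$, together with a ball $Q_J$ of the cover for each $J$. The number of patterns is bounded by a polynomial in $n$. A pattern *occurs* if $\frac1n\sum_{i\in J}Y_i\in Q_J$ for all $J$.

Given a pattern, let $v_J$ minimise $L$ on the ball $\frac n{|J|}Q_J$. Let $\mathbf v\in V^n$ have entry $v_J$ at every index in $J$. By (8), independence and Lemma 3,
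$$
\mathbb P(\text{the pattern occurs})\le e^{-n\mathcal A(\mathbf v)}\le e^{-nI(\Psi(\mathbf v))}.\tag{9}
$$

Suppose now that $\alpha_{\mathbf Y}$ has length at most $R$. For each of the levels $R/m,2R/m,\dots,R$, mark the first index $i$, if there is one, at which $\frac1n\sum_{s\le i}|Y_s|$ reaches or exceeds that level. Partition $\{1,\dots,n\}$ into the marked singletons and the maximal unmarked intervals. There are at most $2m+1$ parts, so some pattern with this partition occurs. Let $\mathbf v$ be its vector.

Over each part, the increments of $\alpha_{\mathbf Y}$ and $\alpha_{\mathbf v}$ differ by at most $m^{-2}$. So $\alpha_{\mathbf v}$ has length at most $R+3$, and the two polygons differ by at most $3/m$ at the ends of the parts. On a marked part both polygons are affine. On an unmarked part their lengths are at most $R/m$ and $(R+1)/m$ respectively. Hence
$$
\|\alpha_{\mathbf Y}-\alpha_{\mathbf v}\|_\infty\le(2R+4)/m .
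$$
Lemma 1 gives $\rho(Z_n,\Psi(\mathbf v))\le C_R/m$, where $C_R$ does not depend on $m$ or $n$.

Let $F$ be closed. If $Z_n\in F$, then either $\alpha_{\mathbf Y}$ is longer than $R$, or some pattern with $\Psi(\mathbf v)\in F^{C_R/m}$ occurs. By (8), (9) and a union bound,
$$
\limsup_n\tfrac1n\log\mathbb P(Z_n\in F)\le-\min\Big\{\theta R-\kappa,\ \inf_{F^{C_R/m}}I\Big\}.
$$
Let $m\to\infty$ using (1), and then let $R\to\infty$. ∎
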